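\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{q}{Open Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\FER}{\ensuremath{\forall\exists\mathbb{R}}}
\newcommand{\PA}{\textsc{Prescribed Area}}
\newcommand{\AU}{\textsc{Area Universality wPFA}}

\begin{document}
\title{Prescribed Areas and Area-Universality in Triangulations: Completeness for \ER\ and \FER}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dobbins, Kleist, Miltzow, and Rz\k{a}\.zewski showed that area-universality with a partial fixed assignment is \FER-complete for arbitrary systems of point triples. They asked whether this remains true when the triples are the faces of a plane inner triangulation. We show that it does. We also show that it is \ER-complete to decide whether a plane triangulation has a straight-line drawing with given face areas. This answers their second question, with no fixed vertices and with triangular faces only.

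A triangulation has only finitely many drawings with given areas, up to affine maps, so variables cannot be stored in freely moving vertices. Instead we use the area equations of a grid, which obey Kirchhoff's laws to first order, and run an electrical circuit at a doubly exponentially small scale.
\end{abstract}

\noindent\textbf{Keywords:} existential theory of the reals, universal existential theory of the reals, triangulation, face area, area-universality

\section{Introduction}
A cartogram conveys data through the areas of the regions of a map. If borders have to be straight, then making a cartogram means drawing a plane graph with given face areas. We study the complexity of this task when all regions are triangles.

An \emph{area assignment} of a plane graph gives a positive real number to each inner face. It is \emph{realizable} if some planar straight-line drawing with the same faces has exactly these areas. A plane graph is \emph{area-universal} if all of its area assignments are realizable. An \emph{inner triangulation} is a simple 2-connected plane graph whose inner faces are triangles. It is a \emph{triangulation} if its outer face is a triangle as well. We consider two problems, in which numbers are rational and written in binary.

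\begin{framed}
\noindent\textbf{\PA}\\
\textbf{Input:} A plane graph with an area assignment.\\
\textbf{Question:} Is the assignment realizable?
\end{framed}

\begin{framed}
\noindent\textbf{\AU} (with a partial fixed assignment)\\
\textbf{Input:} A plane graph with positive areas for some of its inner faces.\\
\textbf{Question:} Is every area assignment that extends these values realizable?
\end{framed}

\subsection{The Complexity Classes \ER\ and \FER}
The class \ER\ consists of the problems that reduce in polynomial time to deciding sentences $\exists x\in\R^n\colon\Phi(x)$, where $\Phi$ is a Boolean combination of polynomial equations and inequalities. Sentences $\forall y\in\R^m\,\exists x\in\R^n\colon\Phi(x,y)$ define \FER\ in the same way. See~\cite{compendium} for a survey and~\cite{SS} for the robustness of these classes.

\subsection{Our Results}
The main theorem of Dobbins, Kleist, Miltzow, and Rz\k{a}\.zewski~\cite{DKMR} states that the analog of \AU\ for arbitrary triples of points is \FER-complete. The triangles in their reduction overlap heavily. Their Open Problem~1 asks for the same result for inner triangulations, and we prove it.

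\begin{theorem}\label{thm:AU}
\AU\ is \FER-complete, even for inner triangulations.
\end{theorem}

They also proved that \PA\ is \ER-complete if the input may fix the positions of vertices. That reduction uses non-triangular faces. Whether fixed vertices can be avoided is their Open Problem~2, listed as CG-Open32 in~\cite{compendium}. We remove both features.

\begin{theorem}\label{thm:PA}
\PA\ is \ER-complete, even for triangulations.
\end{theorem}

The second level is also reached by triangulations, if the faces without a fixed area come in pairs.

\begin{theorem}\label{thm:pairs}
Given a triangulation, disjoint pairs of adjacent inner faces, a total area for each pair, and an area for each other inner face, it is \FER-complete to decide whether all area assignments consistent with these data are realizable.
\end{theorem}

All our instances prescribe some areas. We do not determine the complexity of area-universality for triangulations without prescribed areas; see Section~\ref{sec:open}.

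The three theorems come from one reduction. In Section~\ref{sec:prelim} we turn a sentence into a cubic polynomial that either has a stable critical point or has none. In Section~\ref{sec:gadgets} we build triangulated quadrilaterals that behave like electrical components. In Section~\ref{sec:circuit} we place them in a grid, whose drawings then correspond to approximate critical points. Sections~\ref{sec:PA} and~\ref{sec:AU} complete the grid to the required graphs.

\subsection{State of the Art \& Related Work}
Plane cubic graphs are area-universal~\cite{thomassen}, whereas the octahedron~\cite{ringel} and all other Eulerian triangulations except the triangle~\cite{kleist1} are not. Kleist~\cite{kleist3} analyzed triangulations by adding one vertex and two triangles at a time, which gives rational maps. Our paddings are steps of this kind. Frolov~\cite{frolov} proved that a triangulation with fixed boundary and fixed areas has finitely many drawings. This explains why the flexible wires of~\cite{DKMR} are not available to us.

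We borrow several general ideas. The analogy between dissections and circuits goes back to Brooks, Smith, Stone, and Tutte~\cite{BSST}. Removing crossings from a circuit with signed conductances is known~\cite{MS08,jekel}. Miltzow and Schmiermann~\cite{CCSP} obtain multiplication from the Taylor expansion of a curved constraint at a tiny scale. Making a critical set finite by adding high powers is standard in real algebraic geometry~\cite{BPR}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Toolbox: Stable Critical Points of Cubics}
We reduce from sentences
\begin{equation}\label{eq:sentence}
\forall y\in[\tfrac34,1]^m\ \exists \xi\in[\tfrac12,2]^n\colon\Phi(\xi,y),
\end{equation}
where $\Phi$ is a conjunction of equations $a=1$, $a+b=c$, and $ab=1$ in the variables. Deciding them is \FER-complete~\cite[Theorem~5]{devil}, and it is \ER-complete for $m=0$~\cite{AAM}.

Quantifier elimination with a bounded number of blocks produces polynomials whose coefficients have singly exponential bit size~\cite[Theorem~14.16]{BPR}. With Cauchy's root bound this gives the following.

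\begin{lemma}\label{lem:threshold}
There is a constant $c$ with the following property. If a formula of size $s$ with at most three quantifier blocks defines a subset of $\R$ that contains some interval $(0,\varepsilon)$, then this subset contains $(0,2^{-2^{s^c}}]$.
\end{lemma}

\begin{lemma}\label{lem:cubic}
From \eqref{eq:sentence} one can compute in polynomial time an integer polynomial $P(x,y)$ of degree at most $3$ and a number $N$ in unary such that the following holds for $\eta=2^{-2^N}$.
\begin{enumerate}
\item[(a)] If \eqref{eq:sentence} is true, then for every $y\in[0,1]^m$ there is a closed ball $B\subseteq\{|x|\le1/\eta\}$ such that $|\nabla_xP(\cdot,y)|>\eta$ on $\partial B$ and $\nabla_xP(\cdot,y)$ has nonzero Brouwer degree on $B$.
\item[(b)] If \eqref{eq:sentence} is false, then for some $y\in[\eta,1-\eta]^m$ we have $|\nabla_xP(x,y)|>\eta$ for all $x$.
\end{enumerate}
\end{lemma}

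\begin{proof}
Rescale both ranges to $[0,1]$. Enforce $\xi_i\in[0,1]$ by a new variable $\xi_i'$ and the equation $\xi_i^2-\xi_i+\xi_i'^2=0$. Let $\xi\in\R^n$ now denote all existential variables, and let $F(\xi,y)$ be the sum of the squares of all equations, with denominators cleared. Then $\deg F\le4$, the zeros of $F$ have $\xi\in[-1,1]^n$, and $F<1$ implies $\xi\in[-2,2]^n$.

Lemma~\ref{lem:threshold} gives $\mu=2^{-2^{N'}}<1/(2n)$, with $N'$ polynomial, such that a false sentence has a $y$ with $F(\cdot,y)>4n\mu$. Put
\[H(\xi,y)=\mu\Bigl(2n-\sum_i\xi_i^6\Bigr)-F(\xi,y).\]
If the sentence is false, then by continuity $H(\cdot,y)<0$ for some $y\in(0,1)^m$. If it is true, then every $H(\cdot,y)$ has a positive maximum, attained in $[-2,2]^n$. The critical points of $H(\cdot,y)$ satisfy $6\mu\xi_i^5=-\partial_iF$. The right sides have degree at most $3$, so there are finitely many critical points. Hence every local maximum is a zero of $\nabla_\xi H$ of index $\pm1$.

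Compute $H$ by a straight-line program with gates $h_1,\dots,h_r$ and output $h_r$, obtaining $\mu$ by repeated squaring. Let $g_1,\dots,g_r$ be the quadratic gate equations. With new variables $\xi_0$, $z$, and $\lambda$, put
\[g_0=\xi_0^2+|\xi|^2-5n,\qquad g_{r+1}=z^2-h_r,\qquad P=h_r+\sum_i\lambda_ig_i,\qquad x=(\xi,\xi_0,h,z,\lambda).\]

(b) Take $y\in(0,1)^m$ with $H(\cdot,y)<0$. Along a sequence with $\nabla_xP\to0$, all $g_i$ tend to $0$. So $\xi,\xi_0$, then the gates one by one, and finally $z$ are bounded. A limit point has $H=z^2\ge0$, a contradiction. Thus $\inf_x|\nabla_xP|>0$, and Lemma~\ref{lem:threshold} provides $\eta$.

(a) Call a critical point of $P(\cdot,y)$ \emph{optimal} if $\xi_0z\ne0$ and it maximizes $h_r$ subject to $g=0$. Where $\xi_0z\ne0$, we may use $(\xi,g,\lambda)$ as local coordinates. Then $P=Z(\xi,g)+\lambda\cdot g$ with $Z(\xi,0)=H$, and the gradient is $(\partial_\xi Z,\ \partial_gZ+\lambda,\ g)$. So every maximizer of $H$ yields an optimal point, and every optimal point is an isolated zero of $\nabla_xP$ of index $\pm1$.

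Consider the following property of $\eta$. For every $y\in[0,1]^m$ there are $y'\in[0,1]^m$, an optimal point for $y'$, and a ball $B\subseteq\{|x|\le1/\eta\}$ around it that contains no other critical point of $P(\cdot,y')$, such that
\[|\nabla_xP(\cdot,y)-\nabla_xP(\cdot,y')|+\eta<|\nabla_xP(\cdot,y')|\quad\text{on }\partial B.\]
This property implies (a). It holds for all small $\eta$ by compactness of $[0,1]^m$, and it is expressed with three quantifier blocks. Apply Lemma~\ref{lem:threshold}.
\end{proof}

\subsection{Realizations and Containment}
Let $[a,b,c]$ be the signed area of a triangle. A \emph{realization} of a triangulated disk with an area assignment is any placement of its vertices in which every face, read counterclockwise, has the assigned signed area. Every realizing drawing is a realization. Conversely, a realization whose boundary is a simple polygon is a planar drawing~\cite[Theorem~1]{lipman}. Signed areas are polynomials, and simplicity of a polygon is expressed by a formula of polynomial size. This gives containment in all three theorems.

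\section{Gadgets}\label{sec:gadgets}

\subsection{Shapes and Gluing}
A quadrilateral $(s,p,t,q)$ of signed area $\ell>0$ has the \emph{shape} $(u,v)$ given by
\[[s,p,t]=\ell(1+u)/2,\qquad [s,p,q]=\ell(1+v)/2.\]
Equivalently, $(1-u)p+(1+u)q=(1-v)s+(1+v)t$. So area and shape determine the quadrilateral up to an area-preserving affine map. Parallelograms have shape $(0,0)$.

A \emph{gadget} $G$ is a triangulated disk with boundary $(s,p,t,q)$ and positive rational areas. Its \emph{curve} $\Gamma(G)\subseteq\R^2$ is the set of shapes of its realizations. Scaling all areas does not change the curve. By reflecting and relabeling we can \emph{mirror} a gadget ($u\mapsto-u$ or $v\mapsto-v$) and \emph{transpose} it ($u\leftrightarrow v$).

For $|r|<1$, let $D(r)$ consist of the diagonal $pq$ and two faces with areas in ratio $(1+r):(1-r)$. Its curve is the line $v=r$.

Let $a_0<\dots<a_k$ be rational. To \emph{glue} $G_1,\dots,G_k$ on the intervals $[a_{i-1},a_i]$, scale $G_i$ to area $\ell_i=a_i-a_{i-1}$ and identify the path $s,q,t$ of $G_i$ with the path $s,p,t$ of $G_{i+1}$. Put $\ell=a_k-a_0$. We never glue a gadget that contains the edge $st$. Hence all glued gadgets are simple graphs without chords.

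\begin{lemma}\label{lem:glue}
For $\xi\in\R$ put $X_i=a_i-\xi$, $u_i=-(X_{i-1}+X_i)/\ell_i$, and $u=-(X_0+X_k)/\ell$. If $\xi\notin\{a_1,\dots,a_{k-1}\}$, then $(u,v)$ lies on the curve of the glued gadget if and only if there are $v_i$ with $(u_i,v_i)\in\Gamma(G_i)$ and
\[v=\sum_i\omega_iv_i,\qquad \omega_i=\frac{\ell_iX_0X_k}{\ell X_{i-1}X_i}.\]
The weights sum to $1$. If $\xi=a_j$ with $0<j<k$, it is necessary that such $v_i$ exist with $v_j=v_{j+1}$.
\end{lemma}

\begin{proof}
Normalize $s=(0,1)$ and $t=(0,-1)$. The part $G_i$ has the right total area if and only if the abscissas of its other two corners differ by $\ell_i$. So these corners are $(X_{i-1},Y_{i-1})$ and $(X_i,Y_i)$ for some $\xi$. The shape of $G_i$ is then $(u_i,v_i)$ with $\ell_iv_i=X_{i-1}Y_i-X_iY_{i-1}$, and likewise for the whole gadget. Dividing by $X_{i-1}X_i$ gives a telescoping sum, and the case $X_0X_k=0$ follows by continuity. Conversely, given the $v_i$ and any $Y_1$, we can solve for the other $Y_i$. If $X_j=0$, then $v_j=-Y_j=v_{j+1}$.
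\end{proof}

We use three special cases. Gluing $D(r),G,D(r)$ on $[-a,-1],[-1,1],[1,a]$ is a \emph{padding}, and so is gluing $D(0),G$ on $[-a,-1],[-1,1]$. Away from their poles, they move the curve of $G$ by the respective maps
\begin{align*}
\pi_{a,r}(u,v)&=\Bigl(\frac ua,\ \frac{(a^2-u^2)v-(a-1)r(a+u^2)}{a(1-u^2)}\Bigr),\\
\pi_a(u,v)&=\Bigl(\frac{2u+a-1}{a+1},\ \frac{2(a+u)v}{(a+1)(1+u)}\Bigr).
\end{align*}
A \emph{transposed padding} transposes, pads, and transposes back.

Thirdly, let $(u_0,v_0)$ be rational with $|u_0|<1$. Glue $D(r),G,D(r)$ with break points $-a(1+u_0),-1,1,a(1-u_0)$. At $\xi=0$ the weight of $G$ is $a(1-u_0^2)$. So for large $a$ and suitable $r$, the origin goes to $(u_0,v_0)$. Near this point, the new curve is the image of $\Gamma(G)$ under a local diffeomorphism whose first coordinate is $u_0+u/a$. We say that $G$ is \emph{transported} to $(u_0,v_0)$.

\subsection{Resistors, Folds, and Cusps}
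Gluing $D(r),D(0),D(-r)$ on $[-5,-1],[-1,1],[1,5]$, with $r\neq0$, gives the curve $v=24ru/(1-25u^2)$. Transposing if necessary, we obtain a \emph{resistor} with any nonzero rational slope at the origin.

For $1<\tau<4$, pad $D(0)$ by $\pi_{5,\tau/4}$ and transpose. The result is the \emph{fold} $F_\tau$, with curve
\[u=-\tau\,\frac{1+5v^2}{1-25v^2}.\]
The part $|v|<1/5$ covers $u\le-\tau$ twice and has its \emph{tip} at $(-\tau,0)$. The rest has $u>0$. All points with $|u|>1$ have $|v|<1$.

To \emph{squeeze} a gadget, apply four paddings: transposed $\pi_{5,3/8}$, then $\pi_{3/2}$, then transposed $\pi_{2,0}$, and then $\pi_5$. Put
\[X=\frac{(25-y^2)x-9y^2}{5-5y^2}.\]
The first step sends $(x,y)$ to $(-\frac32+X,\frac y5)$. The second sends this to $(-1+\frac45X,\frac{8Xy}{25(2X-1)})$. The last two steps are local diffeomorphisms that commute with $v\mapsto-v$ and move $(-1,0)$ via $(-2,0)$ to the origin. So near the origin, squeezing acts by
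\begin{equation}\label{eq:squeeze}
S(x,y)=(\alpha_1X,\ \alpha_2\,yX),
\end{equation}
where $\alpha_1,\alpha_2$ are analytic and nonzero at the origin. If $\Gamma(G)$ lies in a small neighborhood of the origin, then the new curve is exactly $S(\Gamma(G))$.

The \emph{cusp} is the squeezed transpose of $D(0)$. Here the first step produces $F_{3/2}$. Tracing the steps backwards, a point near the origin comes from a point of $F_{3/2}$ with $u$ near $-3/2$, hence from a point near the tip. So near the origin the curve consists exactly of the points $S(0,y)$, whose coordinates vanish to orders $2$ and $3$. That is, it has the form
\begin{equation}\label{eq:cusp}
u=g(v^{1/3}),\qquad g\text{ analytic},\quad g(0)=g'(0)=0\ne g''(0).
\end{equation}

\subsection{Sources}
A source misses the origin by a doubly exponentially small amount.

\begin{lemma}\label{lem:source}
Given a large integer $T$ in binary, one can construct in polynomial time a gadget, called a \emph{source}, with the following property. For some $\delta$ with $\log_2(1/\delta)=(1\pm10^{-4})T$, its curve inside $[-\sqrt\delta,\sqrt\delta]^2$ is the graph of a function $f$ on $[-\sqrt\delta,\sqrt\delta]$ with $f(0)=\delta$ and Lipschitz constant $O(\sqrt\delta)$.
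\end{lemma}

\begin{proof}
We maintain a gadget $G$ whose curve inside $[-b,b]^2$ is the graph of a $1$-Lipschitz function $f$ on $[-b,b]$. With $\delta=|f(0)|$, we require $50\sqrt\delta\le b\le b_0$ for a small constant $b_0$. Start with $D(2^{-L})$ and $b=b_0$.

In one step, glue $D(0),G,F_{3/2}$ on $[-5,-1],[-1,1],[1,5]$ and transpose. Let $z$ be the $v$-coordinate of the fold and $v_G$ that of $G$. By Lemma~\ref{lem:glue}, the points $(x,y)$ of the new curve with small $|y|$ are given by
\[\xi=\frac{-90z^2}{1-25z^2},\qquad y=\frac\xi5,\qquad x=\frac{25-\xi^2}{5(1-\xi^2)}\,v_G-\frac{2(5+\xi)}{5(1-\xi)}\,z,\qquad(\xi,v_G)\in\Gamma(G).\]
Put $b'=b^2/4$. If $|x|,|y|\le b'$, then $|\xi|\le b$, $|z|\le b/8$, and $|v_G|\le b$. Hence $v_G=f(\xi)$.

So $x=5f(0)-2z+O(z^2)$, where the last term has Lipschitz constant $O(|z|)$. Therefore $z$, and with it $y=-18z^2(1+O(z^2))$, is a function of $x\in[-b',b']$. This new function has Lipschitz constant $O(\delta+|x|)$ near $x$. Its absolute value at $0$ is $\delta'=\frac{225}2\delta^2(1+O(\delta))$. The requirements thus hold for $b'$ and $\delta'$, and the Lipschitz constant on $[-\sqrt{\delta'},\sqrt{\delta'}]$ is $O(\sqrt{\delta'})$.

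After $k$ steps, $\log_2(1/\delta)$ lies between $2^k(L-7)$ and $2^kL$. Choose $k$, and $L$ between a large constant and its double, such that $|2^kL-T|\le2^k$. Each step adds constantly many faces and constantly many bits per area. Finally, mirror to make $f(0)$ positive.
\end{proof}

\subsection{Pins}
We have described cusps and sources only near the origin. Pins are gadgets whose \emph{entire} curve is tiny. They will keep all other gadgets near the origin.

\begin{lemma}\label{lem:seed}
There is a constant $C$ such that for every small rational $\varepsilon>0$ some gadget has a curve that lies in $[-C\varepsilon,C\varepsilon]\times[-C\varepsilon^2,C\varepsilon^2]$ and contains a path from $(u_-,0)$ to $(u_+,0)$, where $\pm u_\pm\ge\varepsilon/C$.
\end{lemma}

\begin{proof}
We first describe a \emph{window} operation. Let $\Gamma(G)\subseteq\{|u|<1\}$, let $u_0\in(-1,1)$ be rational, and put $W=[u_0-\varepsilon^2,u_0+\varepsilon^2]$. Glue a $u$-mirrored fold, $G$, and a fold on $[u_0-5,-1],[-1,1],[1,u_0+5]$. Choose their parameters so that the two tips correspond to the left and the right end of $W$.

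Then $\xi\in W$, so $|u|\le\varepsilon^2/5$. The folds contribute $\pm h_1(\xi)\pm h_2(\xi)$ to $v$, with arbitrary signs. Here the $h_i$ are continuous, lie in $[0,O(\varepsilon)]$, are $\Theta(\varepsilon)$ at $u_0$, and vanish at the left and the right end of $W$, respectively.

Suppose that over $W$ all points of $\Gamma(G)$ have $v$ within $O(\varepsilon^2)$ of a fixed finite set $Z$, and that a path in $\Gamma(G)$ crosses $W$. Then the new $v$ is within $O(\varepsilon)$ of $\omega Z$, where $\omega=5/(1-u_0^2)$. Follow the path from the middle of $W$ to one end, then to the other end, and then back, switching one sign at each end. This yields a path between two points $(0,\omega z\pm\Theta(\varepsilon))$ with $z\in Z$.

Now glue a $u$-mirrored $F_{7/2}$ and an $F_{7/2}$ on $[-2,0],[0,2]$. The first needs $\xi\ge5/2$ or $\xi<-1$, and the second needs $\xi\le-5/2$ or $\xi>1$. So $|\xi|\ge5/2$. There both weights are positive and both $|v_i|<1$. Hence the curve of the transposed gadget lies in $\{|u|<1,\ |v|>1\}$.

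This curve is semialgebraic of dimension one. Next to a tip it contains an arc on which $u$ is not constant. So near some rational $u_0$ it is a nonempty finite union of graphs of analytic functions of $u$. Apply a window at $u_0$ and transpose. All points now have $v=O(\varepsilon^2)$, and $u$ is close to a fixed finite set outside $[-1,1]$.

Pad by $\pi_{a,0}$ with a large constant $a$. The curve then lies in $\{|u|<1,\ v=O(\varepsilon^2)\}$ and contains a path whose $u$-range has length $\Omega(\varepsilon)$. Apply a second window in the middle of this range, with $Z=\{0\}$, and transpose.
\end{proof}

\begin{lemma}\label{lem:pin}
Given $N_1$ in unary, one can compute in polynomial time the exponent of a power of two $\sigma\le2^{-2^{N_1}}$ and two gadgets with the following properties.
\begin{itemize}
\item The curve of the \emph{pin} lies in $[-\sigma,\sigma]\times[-\sigma^2,\sigma^2]$. It contains a path on which $u$ runs from $-\sigma^{1.01}$ to $\sigma^{1.01}$.
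\item The curve of the \emph{gauge} lies in $[-\sigma^{1.61},\sigma^{1.61}]\times[-\sigma^2,\sigma^2]$. It contains a path on which $u$ runs from $-\sigma^{1.62}$ to $\sigma^{1.62}$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with Lemma~\ref{lem:seed}, and repeatedly transpose and squeeze. By \eqref{eq:squeeze}, one round maps $(x,y)$ to $(\alpha_1Y,\alpha_2xY)$, where $Y=((25-x^2)y-9x^2)/(5-5x^2)$.

Let $f_0=2$, $f_1=3$, and $f_{k+1}=f_k+f_{k-1}$. We claim that there is a constant $C'$, independent of small $\varepsilon$, such that after $k\ge1$ rounds all points satisfy
\[|x|\le(C'\varepsilon)^{f_{k-1}},\qquad|y|\le(C'\varepsilon)^{f_k},\]
and the two ends of the path satisfy the reverse inequalities with $\varepsilon/C'$ in place of $C'\varepsilon$. For $k=1$ this is immediate. From then on, $x^2$ is negligible against both bounds on $|y|$, because $2f_{k-1}\ge\frac65f_k$. So in these estimates a round acts like $(x,y)\mapsto(y,xy)$ up to bounded factors. The logarithms of the accumulated factors obey the Fibonacci recurrence with a bounded extra term, and hence are $O(f_k)$. This proves the claim.

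After the first round, the two ends have $x$ of equal sign and $y$ of opposite signs. The rule $(x,y)\mapsto(y,xy)$ repeats this pattern with period three. So they have $x$ of opposite signs whenever $k\not\equiv1\pmod3$.

Finish with one squeeze without transposing. This changes the bounds on $|x|$ by a constant factor, which we absorb into $C'$, and improves the exponent for $|y|$ to $f_{k+1}$. Let $C'$ and $\varepsilon$ be powers of two, take $k\equiv2\pmod 3$ large, and put $\sigma=(C'\varepsilon)^{f_{k-1}}$. Use $k$ rounds for the pin and $k+1$ rounds for the gauge. We have $f_k/f_{k-1}\to1.6180\ldots$, and $\log(\varepsilon/C')/\log(C'\varepsilon)\to1$ as $\varepsilon\to0$. So one fixed small $\varepsilon$ gives all the bounds.
\end{proof}

We call $u$ the \emph{long} and $v$ the \emph{thin} coordinate of these gadgets. The names follow the coordinates under transposing and transporting.

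\section{A Circuit in a Grid}\label{sec:circuit}
Fix $P$ and $\eta$ from Lemma~\ref{lem:cubic}. From now on, $O(\cdot)$ and $\lesssim$ hide factors $2^{\mathrm{poly}}$, where the polynomial is in the size of \eqref{eq:sentence} and does not depend on $\sigma$. We choose $N_1$ so large that these factors and $1/\eta$ are below $\sigma^{-0.001}$. We use sources of two sizes, the \emph{bias} $\beta$ and the \emph{unit} $e$:
\[\beta=\sigma^{1.53\pm0.001},\qquad e=\sigma^{1.63\pm0.001}.\]
All sources of size $e$ are copies of one gadget.

\subsection{The Circuit}
Let $\bar P(x,w_0,\dots,w_m)$ be the cubic form with $\bar P(x,1,y)=P(x,y)$. By the identity
\[24abc=(a+b+c)^3+(a-b-c)^3+(b-a-c)^3+(c-a-b)^3,\]
we can write $\bar P=\sum_hL_h^3$ with polynomially many rational linear forms $L_h$. For each $h$ introduce five indices $j$, with
\[(\varsigma_j,k_j)=(+1,1),\ (+1,1),\ (+1,4),\ (-1,3),\ (-1,3),\qquad \ell_j=w_*+k_jL_h(x,w),\]
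where $w_*$ is one more variable. Over these five indices,
\begin{equation}\label{eq:prouhet}
\sum\varsigma_jk_j=\sum\varsigma_jk_j^2=0,\qquad\sum\varsigma_jk_j^3=12.
\end{equation}

The circuit has a ground node of potential $0$, resistors with rational conductances of either sign, and the following \emph{devices}:
\begin{itemize}
\item a cusp for each $j$, with voltage $V_j$;
\item a gauge for each variable $x_i$, with voltage $x_i$;
\item a bias source, a unit source, and $m$ \emph{inputs}, with voltages $\nu_k$.
\end{itemize}
We write $I_j,I_i,I_k$ for their currents. Inputs are built in Section~\ref{sec:AU}. The nominal currents of the sources and inputs are $\lambda_k(\beta,e,ey_1,\dots,ey_m)$ for $m+2$ independent rational linear forms $\lambda_k$. Only the form of the bias source involves the first argument, and it involves no other.

Each device is an edge between two nodes of its own. The exception is Theorem~\ref{thm:AU}, where an input is a single node of potential $\nu_k$ through which the current $I_k$ leaves the circuit. Add nodes with potentials $\mu_j$ and $w=(w_*,w_0,\dots,w_m)$. Let $\varphi_b$ range over the potentials of the second nodes of the device edges, and put
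\[E=\sum_j\mu_j\bigl(V_j-\ell_j(x,w)\bigr)-\sum_k\nu_k\lambda_k(w)+\sum_b\varphi_b^2 .\]
Like every quadratic form in the potentials, $E$ equals $\frac12\sum c_{ab}(\varphi_a-\varphi_b)^2$ for suitable conductances $c_{ab}$ between pairs of nodes, the ground included. These are our resistors. Kirchhoff's current law at the nodes other than the ground says that $\varphi_b=0$, $\mu_j=-I_j$, and
\begin{equation}\label{eq:laws}
\lambda_k(w)=I_k,\qquad V_j=\ell_j(x,w),\qquad I_i=-\sum_jI_j\,\partial_{x_i}\ell_j,
\end{equation}
and it determines the $\nu_k$. So the values $x_i,I_j,I_k$ determine all potentials and currents uniquely.

To make the circuit planar, place the nodes in convex position with the ends of each device consecutive. Then only resistors cross. Subdivide them so that each crossing involves two segments of conductance $1$ that have their own end nodes. Two further segments on each resistor restore its total resistance. Replace each crossing by a star with four edges of conductance $4$, together with a $4$-cycle of conductance $-1$ on its leaves. Eliminating the center of the star gives conductance $1$ between all pairs of leaves, so only the two diagonals remain. The potentials of all new nodes are uniquely determined by the old ones. The original nodes lie on the outer face.

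\subsection{The Skeleton}
Let $\Omega$ be the square $[0,M]^2$, divided into unit \emph{cells}. For Theorem~\ref{thm:AU} we remove $m$ well-separated \emph{notches}, each consisting of two consecutive cells of the bottom row.

The \emph{spokes} from the center of a cell to its corners cut it into four \emph{quarters}. The centroid of a quarter cuts it into three \emph{slices} of area $1/12$. We delete the bottom quarter of the cell at the origin and call its side the \emph{ground}. Two slices that share a spoke or a side of a cell form a \emph{kite} of area $1/6$, with $s$ and $t$ the ends of the shared edge. The remaining \emph{boundary slices} will be faces. In this \emph{standard position}, kites on sides have shape $(0,0)$. Kites on spokes have shape $(0,-1/3)$, taking the center as $s$.

For $M$ polynomially large, the plane circuit is a minor of the grid of cells. So we can partition the cells into trees, one per node, such that each edge of the circuit corresponds to one side between the respective trees. The ground node contains the cell at the origin. For Theorem~\ref{thm:AU}, each input node contains the cell to the left of a notch, and the input sits on the right side of this cell.

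Call a side \emph{special} if it is the ground or carries a resistor, cusp, source, or input. After refining the grid, special sides are at distance at least $5$ from one another.

On a side kite, $u$ will measure current and $v$ voltage. Replace the kites by gadgets as follows.
\begin{itemize}
\item A resistor gets a resistor gadget, and cusp $j$ gets a cusp, mirrored according to $\varsigma_j$. Sources and gauges get the transposed gadgets of these names.
\item A side within a tree that is an edge of this tree gets a pin with thin coordinate $v$. This is a short circuit.
\item Every other inner side, except those of inputs, gets a pin with thin coordinate $u$. This is an open circuit.
\item Every kite on a spoke gets a pin with thin coordinate $u$, transported to $(0,-1/3)$.
\end{itemize}
Together with the inputs, this is the \emph{skeleton}. Let $d$ be the displacement of the corners, centers, and centroids from standard position.

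\begin{lemma}\label{lem:rigid}
Every realization of the skeleton satisfies $d\lesssim\sigma$ after an area-preserving affine map.
\end{lemma}

\begin{proof}
Call a quarter \emph{good} if its side is not special. Each slice of a good quarter is a face or half of a kite with a pin or gauge. So it has area $1/12+O(\sigma)$. Hence any one slice of a good quarter determines the fourth vertex, approximately as in standard position. Likewise, one slice of a kite with a pin or gauge determines the fourth vertex of the kite.

The good quarters are connected through such kites, because special sides are far apart. Every vertex belongs to a good quarter or to a spoke kite next to one. Normalize one slice and propagate. Each of the polynomially many steps multiplies the error by at most a constant.
\end{proof}

\paragraph{Kirchhoff's laws.}
For a spoke from a center $c$ to a corner $p$, let $r_{cp}$ be the first-order relative change of its length, negated if the spoke is parallel to $(1,-1)$. Along a diagonal line of spokes, these numbers are differences of the components of $d$ parallel to that line. So they can take arbitrary values.

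For a side $pp'$ of the cell $c$, in counterclockwise order, define the current $J=r_{cp}-r_{cp'}$. The two spokes are perpendicular, so the area of the quarter changes by $\pm J/4$ to first order. The four currents of a cell sum to zero.

Suppose that the side is shared with the cell $c'$. The two quarters keep their total area to first order if and only if their currents are opposite. In that case we define the voltage
\[V=r_{cp}-r_{c'p}=r_{cp'}-r_{c'p'}.\]
Voltages sum to zero around each inner corner, so they are differences of potentials on the cells.

Assume also that the slices along spokes keep their areas. Then, to first order, the kite on the side has
\[u=\pm3J,\qquad v=\pm V/3.\]
Indeed, the whole area change of a quarter falls on its slice along the side, which gives $u$. The area $[p,c,c']$ changes by $\pm V/4$, so the quadrilateral formed by the two quarters has $v=\pm V$. The centroids stay on the medians through $c$ and $c'$, which gives the factor $1/3$.

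We use these formulas to define the current and voltage of a side kite, for arbitrary $d$, as multiples of the linear parts of $u$ and $v$. We choose the slopes of the resistor gadgets and the mirror images accordingly. For an input on the boundary, the current is the corresponding multiple of the linear part of the area change of its slice. By \eqref{eq:cusp}, cusp $j$ obeys a law $I_j=\varsigma_jI(V_j)$, up to the errors of linearization. The function $I$ is the same for all $j$. For small $V>0$ it satisfies
\begin{equation}\label{eq:I}
I\lesssim V^{2/3},\qquad I'\lesssim V^{-1/3},\qquad |I''|=\Theta(V^{-4/3}),\qquad I'''\lesssim V^{-7/3}.
\end{equation}

Let $\Lambda(d)$ consist of two lists of linear functionals.
\begin{itemize}
\item The \emph{error coordinates} are the linear parts of the areas of all kites, of the areas of the boundary slices without an input, and of the thin coordinates of the pins, together with the deviations from Ohm's law at the resistors.
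\item The \emph{signal coordinates} are the gauge voltages $x_i$, the cusp currents $I_j$, and the vector $w$ defined by $\lambda_k(w)=I_k$.
\end{itemize}

\begin{lemma}\label{lem:linear}
The map $\Lambda$ is onto. Its kernel $K$ consists of the displacements for which all $r_{cp}$ are equal and the centroids remain centroids. If the error coordinates are $O(\sigma^{1.9})$, then \eqref{eq:laws} holds up to $O(\sigma^{1.9})$.
\end{lemma}

\begin{proof}
The coordinates that belong to spokes prescribe two slice areas in each quarter, and thereby determine its centroid. After eliminating the centroids, there are four unknowns $r_{cp}$ per cell. There are two equations per inner side and one per boundary side other than the ground. So there is one unknown more than there are equations.

If the error coordinates vanish, then the currents and voltages form a solution of the circuit. This gives \eqref{eq:laws}. If the signal coordinates vanish too, then all potentials and all currents on edges of the circuit vanish. Then so do the currents inside the trees, and hence all $r_{cp}$ are equal. So the reduced system has a one-dimensional kernel, and it is onto. The error bound follows because all matrices are rational with polynomial bit size.
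\end{proof}

\subsection{Correctness}
The exact equation of cusp $j$ can be written as $I_j=\hat I_j(d)$ with a continuous function $\hat I_j$. If $d\lesssim\sigma$, then $\hat I_j=\varsigma_jI(V_j+O(\sigma^2))+O(\sigma^2)$.

\begin{lemma}\label{lem:estimate}
Let $y\in[0,1]^m$ and $y_0=1$. Suppose that $d\lesssim\sigma$, that the error coordinates are $O(\sigma^{1.9})$, that $x\lesssim\sigma^{1.61}$, and that
\begin{equation}\label{eq:w}
|w_*-\beta|\le\sigma^{0.1}\beta,\qquad|w_k-ey_k|\le\sigma^{0.1}e\quad(0\le k\le m).
\end{equation}
Then $\hat I_j\lesssim\sigma^{1.019}$, and
\[\sum_j\hat I_j\nabla_x\ell_j=2I''(w_*)\,e^2\bigl(\nabla_xP(x/e,y)+O(\sigma^{0.03})\bigr).\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:linear}, $V_j=w_*+k_jL_h+O(\sigma^{1.9})$, and $L_h\lesssim\sigma^{1.61}\ll\beta$. So $\hat I_j\lesssim\beta^{2/3}\le\sigma^{1.019}$. Expand $I$ at $w_*$. By \eqref{eq:prouhet} and \eqref{eq:I}, the five cusps of $L_h$ contribute
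\[\Bigl(6I''(w_*)L_h^2+O(\beta^{-7/3}\sigma^{4.83})+O(\beta^{-1/3}\sigma^{1.9})\Bigr)\nabla_xL_h .\]
The main terms sum to $2I''(w_*)\nabla_x\bar P(x,w)$. Relative to $\beta^{-4/3}e^2$, the two errors are $\sigma^{4.83}/(\beta e^2)\le\sigma^{0.037}$ and $\sigma^{1.9}\beta/e^2\le\sigma^{0.16}$. Finally, $x/e\lesssim\sigma^{-0.021}$. So replacing $w_k/e$ by $y_k$ in the quadratic map $\nabla_x\bar P$ costs $O(\sigma^{0.079})$.
\end{proof}

The inputs of Section~\ref{sec:AU} have a free area, which corresponds bijectively to a number $y_k\in(0,1)$. They have the following two properties.
\begin{enumerate}
\item[(I1)] For $|d|\le\sigma$ there is a continuous function $\iota_k(d)$, within $O(\sigma^{0.15}e)$ of the nominal current, such that the input can be realized whenever $I_k=\iota_k(d)$ and its kite, if it has one, has the right area.
\item[(I2)] If $y_k\ge\eta$ and $d\lesssim\sigma$, then in every realization $I_k$ is within $O(\sigma^{0.15}e)$ of the nominal current.
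\end{enumerate}
A \emph{closure} is a list of $\dim K$ further equations in $d$. Each has the form $\text{(linear)}+O(|d|^2)=0$ with a continuous error term. The linear parts must have polynomial bit size and be independent on $K$.

\begin{proposition}\label{prop:main}
If \eqref{eq:sentence} is false, then for some $y\in(0,1)^m$ the skeleton has no realization. If \eqref{eq:sentence} is true, then for every $y\in(0,1)^m$ and every closure, the skeleton has a realization with $|d|\le\sigma$ that satisfies the closure.
\end{proposition}

\begin{proof}
Let the sentence be false, take $y$ from Lemma~\ref{lem:cubic}(b), and suppose that a realization exists. By Lemma~\ref{lem:rigid} we may assume $d\lesssim\sigma$. So every resistor, cusp, and source is in the region where we know its curve. The error coordinates and the gauge currents are $O(\sigma^2)$, and the gauges give $x\lesssim\sigma^{1.61}$.

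A source of size $\delta\in\{\beta,e\}$ delivers its nominal current up to a relative error $O(\sigma/\sqrt\delta)\le\sigma^{0.18}$. With (I2) this gives \eqref{eq:w}. Lemmas~\ref{lem:linear} and~\ref{lem:estimate} now yield $\nabla_xP(x/e,y)=O(\sigma^{0.03})$. This is less than $\eta$, a contradiction.

Let the sentence be true, and take the ball $B$ from Lemma~\ref{lem:cubic}(a). By Lemma~\ref{lem:linear}, $\Lambda$ and the linear parts of the closure form a system of coordinates for $d$. For each pin and gauge, add a parameter $t\in[-1,1]$ for its path. Consider the following product domain:
\begin{itemize}
\item the error and closure coordinates lie in $[-\sigma^{1.9},\sigma^{1.9}]$;
\item the cusp currents lie in $[-\sigma^{1.015},\sigma^{1.015}]$;
\item $w$ lies in the box \eqref{eq:w};
\item each $t$ lies in $[-1,1]$, and $x\in eB$.
\end{itemize}
On this domain $d\lesssim\sigma^{1.015}$ and $|x|\le\sigma^{1.628}$, so Lemma~\ref{lem:estimate} applies.

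We require that all kites and boundary slices have the right area, and that the closure holds. We require that each resistor, cusp, and source has a shape on its curve, and that $I_k=\iota_k(d)$ for each input. We also require that each pin and gauge has the shape at parameter $t$ of its path. This is a square system, and a solution extends to a realization. Its equations are of three kinds.

\begin{enumerate}
\item Each error coordinate, closure coordinate, cusp current, and entry of $w$ has to equal a continuous function on the domain. This function takes values in the interior of the corresponding interval. For the first two types it is $O(\sigma^2)$. For cusps it is $\hat I_j\lesssim\sigma^{1.019}$. For $w$ we use Lemma~\ref{lem:source} and (I1).
\item The long coordinate of each path at $t$ has to equal that of its kite. Their difference is negative at $t=-1$ and positive at $t=1$. This holds for pins because $d\lesssim\sigma^{1.015}$, and for gauges because $|x|\le\sigma^{1.628}$.
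\item The thin coordinates of the gauges give equations $I_i=O(\sigma^2)$. Use \eqref{eq:laws}, and add multiples of the cusp equations to replace each $I_j$ by $\hat I_j$. By Lemma~\ref{lem:estimate}, after division by $-2I''(w_*)e^2$ these equations read $\nabla_xP(x/e,y)+O(\sigma^{0.03})=0$ on the whole domain.
\end{enumerate}

Deform the system linearly into the product of the centered identity maps on the intervals and the map $\nabla_xP(x/e,y)$ on $eB$. No zero lies on the boundary during this homotopy. On the faces of the intervals this follows from the signs in items 1 and 2. On $e\,\partial B$ it follows from $|\nabla_xP|>\eta$. The product map has nonzero degree, so the system has a solution.
\end{proof}

\section{Hardness of \PA}\label{sec:PA}
We complete the skeleton of the full square $[0,M]^2$ to a triangulation. Its outer vertices are
\[o_1=(1-R,-R),\qquad o_2=(R,-R),\qquad o_3=(-R,2R),\]
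for a large integer $R$. Join $o_1$ to all corners on the bottom of the square, $o_2$ to those on the right, and $o_3$ to those on the top and on the left. Also join $o_1$ to the center $(\frac12,\frac12)$ of the ground cell; this edge passes through the deleted side. The result is a planar drawing with $4M+4$ new triangles. Prescribe their areas as in this drawing.

\begin{lemma}\label{lem:closure}
Keep $o_1,o_2,o_3$ fixed and omit the triangle $o_3,o_1,(0,0)$. For a suitable $R=2^{\mathrm{poly}}$, the area equations of the other $4M+3$ new triangles form a closure.
\end{lemma}

\begin{proof}
At a corner or center $(i,j)$, a displacement in $K$ has the form
\[d(i,j)=\lambda\cdot(j,i)+g(i-j)\cdot(1,1)+h(i+j)\cdot(1,-1),\]
where $\lambda$ is the common value of the $r_{cp}$. Here $g$ and $h$ are arbitrary functions on $\{-M,\dots,M\}$ and $\{0,\dots,2M\}$. So $\dim K=4M+3$.

Divide the linearized equations by $R$ and let $R\to\infty$. The directions of the outer vertices become $a_1=(-1,-1)$, $a_2=(1,-1)$, and $a_3=(-1,2)$. A triangle $o_l,p,p'$ gives $\det(d(p)-d(p'),a_l)=0$. A triangle $o_l,o_{l'},p$ gives $\det(d(p),a_l-a_{l'})=0$. We show that these equations force $d=0$.

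The triangle $o_1,(\frac12,\frac12),(1,0)$ gives $\lambda=0$. The other triangles along the bottom then make $h$ constant on $\{0,\dots,M\}$. Those on the right make $g$ constant on $\{0,\dots,M\}$. On the left and on the top, $3g+h$ is constant. So $g$ is constant on $\{-M,\dots,0\}$, and then $h$ is constant on $\{M,\dots,2M\}$. Thus $d$ is a translation. The triangles at $(M,0)$ and $(M,M)$ force it to vanish, because $a_1-a_2$ and $a_2-a_3$ are independent.

The limit matrix is therefore invertible. It has polynomial bit size, and the actual matrix differs from it by $\mathrm{poly}(M)/R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PA}]
Take a sentence \eqref{eq:sentence} with $m=0$, so that there are no inputs. The triangulation and its areas are computed in polynomial time. A realizing drawing restricts to a realization of the skeleton, so by Proposition~\ref{prop:main} the sentence is true.

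Conversely, let the sentence be true. Proposition~\ref{prop:main} and Lemma~\ref{lem:closure} give the right signed area to every face except the omitted one. This face is right as well, because the signed areas sum to the area of the outer triangle. The boundary is a triangle, so the realization is a planar drawing.
\end{proof}

\section{Hardness of \AU}\label{sec:AU}
It remains to build the inputs. A free area is of ordinary size, or even huge, but it must act on the circuit only through a current of order $e$. We let it slide a vertex parallel to a side.

\paragraph{The input gadget.}
Use coordinates in which the side has the ends $p'=(0,0)$ and $p=(0,1)$, and the centroid to its left is $z=(-\frac16,\frac12)$. There are two versions, each with a constant $\kappa$ and a vertex $c$ of the skeleton.
\begin{itemize}
\item In the \emph{open} version, the side is the left wall of a notch. We take $\kappa=\frac12$ and the corner $c=(1,1)$.
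\item In the \emph{paired} version, the side is an inner one. We take $\kappa=\frac1{12}$ and the opposite centroid $c=(\frac16,\frac12)$.
\end{itemize}
Replace the edge $pp'$ by a path through a new vertex $n=(0,\frac34)$. The quadrilateral $(z,p',n,p)$ has area $\frac1{12}$ and shape $(\frac12,1)$. Fill it with a transposed source of size $e$, transported to this shape.

Add a vertex $\zeta$ and the faces $(p',\zeta,n)$ and $(n,\zeta,p)$, with areas $3\kappa/8$ and $\kappa/8$. Add the face $(p,\zeta,c)$, whose area $A$ is free. In the open version $A$ ranges over $(0,\infty)$, and we put $\theta=y_k=1/(1+4A)$. In the paired version we also add the face $(\zeta,p',c)$ with area $\frac1{24}-A$. Then $A\in(0,\frac1{24})$, and we put $\theta=1/(1+96A)$ and $y_k=(5\theta-1)/4$.

\begin{lemma}\label{lem:input}
Both versions satisfy (I1) and (I2), with a nominal current that is a fixed nonzero rational multiple of $\theta e$.
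\end{lemma}

\begin{proof}
For $d\lesssim\sigma$, apply the area-preserving affine map that puts $p'$ and $p$ in standard position and $z$ at height $\frac12$. Then $z$ and $c=(c_1,c_2)$ are within $O(\sigma)$ of standard position. Write
\[n=(a,\tfrac34+b),\qquad\zeta=(\zeta_1,\zeta_2),\qquad[z,p',n]=\tfrac1{16}+\tau .\]
The areas of the quadrilateral and of the three faces at $\zeta$ that contain $n$ or $p$ give
\begin{gather*}
[z,p',p]=\tfrac1{12}-\tfrac a2,\qquad b=12\tau+a(\tfrac32+6b),\qquad \zeta_1=\kappa+a,\\
\kappa b+a(\tfrac34+b-\zeta_2)=0,\qquad(1-\zeta_2)c_1=2A-\zeta_1(c_2-1).
\end{gather*}
In the paired version, the equation of the last face is equivalent to the kite having area $\frac16$. Substituting the second equation into the fourth gives
\begin{equation}\label{eq:input}
a=\frac{-12\kappa\tau}{\frac34+\frac32\kappa-\zeta_2+(1+6\kappa)b}.
\end{equation}
Uniformly in $A$, the denominator is $1+O(\sigma+|a|+|b|)$ times its nominal value. This value is $\frac12+2A=1/(2\theta)$ in the open version and $\frac18+12A=1/(8\theta)$ in the paired version.

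For $|a|,|b|\le\sigma^{0.9}$, the source makes $\tau$ a function of $a$ with Lipschitz constant $O(\sqrt e)$. Namely, $\tau=\gamma e+O(\sqrt e\,(|a|+e))$ for a fixed rational $\gamma\ne0$.

For (I1), consider \eqref{eq:input} together with the equation for $b$. On the box $|a|\le\sigma/10$, $|b|\le\sigma$ they define a contraction in the norm $\max(10|a|,|b|)$, uniformly in $A$. So they have a solution that depends continuously on $d$. For this solution, the area change $-a/2$ of the slice is a fixed multiple of $\theta e$, up to $O(\sigma^{0.15}e)$. It differs from its linear part by $O(\sigma^2)$. This defines $\iota_k$.

For (I2), the first equation gives $a\lesssim\sigma$. Since $A\le1/\eta$, the fourth gives $b\lesssim\sigma^{0.99}$. So the source is in the range just described, and \eqref{eq:input} gives the same estimate.
\end{proof}

In both versions, $\theta e$ is a rational linear form in $e$ and $ey_k$ that involves $ey_k$. So the forms $\lambda_k$ are as required in Section~\ref{sec:circuit}.

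\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Use the triangulation of Section~\ref{sec:PA} with $m$ paired inputs. The consistent area assignments correspond to the points $y\in(0,1)^m$. As in the proof of Theorem~\ref{thm:PA}, all of them are realizable if and only if \eqref{eq:sentence} is true.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AU}]
Use the notched skeleton with $m$ open inputs, and add nothing else. This is an inner triangulation, and all of its areas are prescribed except those of the $m$ faces $(p,\zeta,c)$. If \eqref{eq:sentence} is false, then some extension has no realization, by Proposition~\ref{prop:main}.

Let \eqref{eq:sentence} be true, and fix any extension. For each input, take the linear equation stating that $p$ and $p'$ have the same abscissa. These equations are independent on $K$, because $K$ contains all displacements $g(i-j)\cdot(1,1)$. Extend them by linear equations to a closure. Proposition~\ref{prop:main} gives a realization with $|d|\le\sigma$ in which every wall $pp'$ is exactly vertical.

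It remains to check that the boundary is simple. Apart from the edges $p'\zeta$ and $\zeta c$, it is within $\sigma$ of standard position. Since the wall is vertical, $\zeta$ lies at horizontal distance $\frac12+O(\sigma)$ to the right of it, however large $A$ is. Since $A>0$, it lies below the segment $pc$. So both edges stay in the vertical half-strip below $pc$. These half-strips are pairwise disjoint. As each notch has width two, they meet the rest of the boundary only in $p'$ and $c$. Hence the realization is a planar drawing.
\end{proof}

\section{Discussion and Open Problems}\label{sec:open}
For no-instances we excluded all realizations, planar or not. For yes-instances we constructed planar ones. So the theorems also hold if the degenerate crossing-free drawings of~\cite{DKMR} are allowed.

Our gadgets depend on exact ratios of areas, and we have no way to enforce these ratios when all areas are universally quantified. We therefore leave open the version for triangulations of the conjecture in~\cite{DKMR}.

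\begin{q}
Is it \FER-complete to decide whether a triangulation is area-universal?
\end{q}

In Theorem~\ref{thm:AU} the free faces grow into a large outer face, and in Theorem~\ref{thm:pairs} they compensate one another. An intermediate step would be to avoid both.

\begin{q}
Is \AU\ \FER-complete for triangulations?
\end{q}

Finally, the ratios of our areas are exponentially large. Ringel~\cite{ringel} studied the opposite extreme.

\begin{q}
Is it \ER-complete to decide whether a triangulation has a drawing in which all inner faces have the same area?
\end{q}

\end{document}
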